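\documentstyle{amsppt}
\topmatter
\title{The fundamental inequality for groups from $\log x\le x$}
\author{Claude}
\date{Autonomous unpublished manuscript}\endtitle
\rightheadtext{The fundamental inequality}
\enddate
\endtopmatter

\document

\subhead\nofrills{1. Introduction}\endsubhead

A random walk on a finitely generated group has an entropy $h$, introduced
by Avez \cite{1}, and a drift $l$. The group has a logarithmic volume $v$.
These numbers satisfy $h\le l\cdot v$. The inequality goes back to
Guivarc'h \cite{2}. It is the main theorem of Vershik's note \cite{3}, where
it becomes a tool for comparing systems of generators. Here we obtain it by
summing the inequality $\log x\le x$ over the group.

The proofs known to us are of three kinds. Those of the first kind show that
the walk concentrates in a ball of radius about $ln$ after $n$ steps, and
then count the points of this ball (\cite{3}, \cite{4, Proposition~3.4},
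\cite{5, Section~1}). They rest on the subadditive ergodic theorem.

The second kind is Erschler's proof \cite{6, Lemma~6}, which needs no ergodic
theory. It splits the entropy according to the length of the element and uses
twice that the uniform measure has maximal entropy, once on the spheres and
once for the distribution of the length.

Proofs of the third kind compare the law of the walk with an auxiliary
measure by means of Gibbs' or Jensen's inequality. As we recall it, the
argument of Karlsson and Ledrappier \cite{7} is of this type; see also
\cite{8, Section~6.2}. The shortest version we know is folklore. One
normalizes the weights $2^{-s|g|}$, $s>v$, to a probability measure, proves by
convexity that relative entropy is nonnegative, and expands the relative
entropy of the law of the walk with respect to this measure.

Our proof is a simplification of this last one, and the weights are taken from
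it. The point is that the error term is going to be divided by $n$, so its
size is irrelevant as long as it does not depend on $n$. Hence no sharp
inequality is needed. The normalization, the relative entropy and the
convexity argument can all be dropped, and a crude bound on each separate
summand of the entropy is enough. Termwise bounds of this sort are familiar
from the classical fact that a finite first moment implies finite entropy
(see \cite{9}). The folklore proof is already short, so the gain over it is
modest. We claim a more economical argument, not a new mechanism.

\subhead\nofrills{2. Definitions}\endsubhead

Let $G$ be a group with a finite generating set $S=S^{-1}$, and let $|g|$ be
the word length of $g\in G$. Write $W_n$ for the sphere $\{g:|g|=n\}$ and
$W_{\le n}$ for the ball $\{g:|g|\le n\}$. Logarithms are binary, and
$0\log0=0$. The entropy and the mean length of a probability measure $\nu$ on
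$G$ are
$$
H(\nu)=-\sum_{g}\nu(g)\log\nu(g),\qquad L(\nu)=\sum_g|g|\,\nu(g).
$$
Let $\mu$ be a probability measure on $S$ and $\mu^{*n}$ its $n$th convolution
power.

\proclaim{Definition 1}
The logarithmic volume, the entropy and the drift are, respectively,
$$
v=\lim_n\frac{\log\#W_{\le n}}n,\qquad
h=\lim_n\frac{H(\mu^{*n})}n,\qquad
l=\lim_n\frac{L(\mu^{*n})}n.
$$
\endproclaim

The three numerators are nonnegative and subadditive in $n$, so the limits
exist and are finite. For an infinite group, spheres give the same value of
$v$ as balls, since $\#W_n\le\#W_{\le n}\le(n+1)\max_{k\le n}\#W_k$. Thus
these are the constants of \cite{3}.

\proclaim{Theorem 1. {\rm Fundamental inequality}}
For every probability measure $\mu$ on $S$, symmetric or not,
$$
h\le l\cdot v.
$$
\endproclaim

\subhead\nofrills{3. Proof of the theorem, corollaries}\endsubhead

\demo{Proof}
Fix $s>v$. By the root test,
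$$
Z(s)=\sum_{g\in G}2^{-s|g|}=\sum_{k\ge0}\#W_k\cdot2^{-sk}<\infty.
$$
If $p=\mu^{*n}(g)>0$, put $x=2^{-s|g|}/p$ in $\log x\le x$ and multiply by
$p$. This gives
$$
-p\log p\le s|g|\,p+2^{-s|g|},\tag1
$$
which also holds for $p=0$. Summing over $g$, we get
$$
H(\mu^{*n})\le s\,L(\mu^{*n})+Z(s).\tag2
$$
Divide by $n$ and let $n\to\infty$ to obtain $h\le s\,l$. Now let
$s\downarrow v$.$\qquad\square$
\enddemo

\noindent
{\bf Remarks.}

1. The bound $\log x\le x$ for $x>0$ requires neither calculus nor convexity.
If $m$ is the integer part of $x$, then $x<m+1\le2^m\le2^x$.

2. The proof uses no property of the entropy beyond the formula defining it,
and no limit theorem for the walk. It treats the cases $l=0$ and $v=0$
together with all the others.

\proclaim{Corollary 1}
If the drift vanishes, or if $G$ has subexponential growth, then $h=0$.
\endproclaim

We did not use that $\mu$ is supported by $S$, and we used the word metric
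only to check that $Z(s)$ is finite. So the same lines prove the general form
of the inequality, obtained in \cite{4, Proposition~3.4} by a decomposition
into annuli and the law of large numbers.

\proclaim{Corollary 2}
Let $G$ be a countable group with a function $|\cdot|\:G\to[0,\infty)$ such
that $|gg'|\le|g|+|g'|$. Suppose that its balls are finite and that
$v=\limsup_n n^{-1}\log\#W_{\le n}$ is finite. Then every probability measure
$\mu$ on $G$ with $L(\mu)<\infty$ has finite entropy and satisfies
$h\le l\cdot v$.
\endproclaim

\demo{Proof}
Let $s>v$. Grouping the elements by the integer part of their length, we have
$$
Z(s)\le\sum_{k\ge0}\#W_{\le k+1}\cdot2^{-sk}<\infty.
$$
All terms of (1) are nonnegative, so (1) can be summed over an infinite
support, and (2) holds. For $n=1$ it gives $H(\mu)<\infty$. Hence $h$ and $l$
exist and are finite by subadditivity, and we pass to the limit in (2) as
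before.$\qquad\square$
\enddemo

\subhead\nofrills{4. Examples}\endsubhead

Two examples show what the crude bound (1) keeps and what it gives up.

\smallskip\noindent
{\bf Example 1. Free groups. }
For the free group of rank $k\ge2$ with its standard generators,
$v=\log(2k-1)$ and
$$
Z(s)=\frac{1+2^{-s}}{1-(2k-1)2^{-s}},\qquad s>v.
$$
For the uniform measure on $S$ one has $l=(k-1)/k$ and $h=l\cdot v$
\cite{3, Theorem~2}. So nothing is lost at the linear scale: for $s<v$,
inequality (2) is false with any constant in place of $Z(s)$.

\smallskip\noindent
{\bf Example 2. The integers. }
For $G=\bold Z$ and $S=\{\pm1\}$ we have $v=0$, and
$Z(s)=(1+2^{-s})/(1-2^{-s})$ is of order $1/s$ as $s\to0$. Write
$L=L(\mu^{*n})$ and suppose $L\ge1$. With $s=L^{-1/2}$, inequality (2) gives
$H(\mu^{*n})=O(\sqrt L)$. Gibbs' inequality has $\log Z(s)$ in place of
$Z(s)$, and with $s=1/L$ it gives the better bound $\log L+O(1)$. The
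simplification therefore costs accuracy in the sublinear terms, which play no
part in Theorem~1.

\smallskip
{\eightpoint
The fundamental inequality for groups from $\log x\le x$.

The inequality between entropy, drift and growth is proved by bounding each
summand of the entropy separately. The only tools are the root test and
$\log x\le x$. The argument applies to nonsymmetric measures with a finite
first moment and to arbitrary length functions of finite logarithmic volume.
\par}

\Refs

\ref\no 1
\by A.~Avez
\paper Entropie des groupes de type fini
\jour C. R. Acad. Sci. Paris
\vol 275A \yr 1972 \pages 1363--1366
\endref

\ref\no 2
\by Y.~Guivarc'h
\paper Sur la loi des grands nombres et le rayon spectral d'une marche
al\'eatoire
\jour Ast\'erisque
\vol 74 \yr 1980 \pages 47--98
\endref

\ref\no 3
\by A.~M.~Vershik
\paper Numerical characteristics of groups and corresponding relations
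\paperinfo arXiv:math/9909167
\yr 1999
\endref

\ref\no 4
\by S.~Blach\`ere, P.~Ha\"\i ssinsky, P.~Mathieu
\paper Asymptotic entropy and Green speed for random walks on countable groups
\jour Ann. Probab.
\vol 36 \yr 2008 \pages 1134--1152
\endref

\ref\no 5
\by S.~Gou\"ezel, F.~Math\'eus, F.~Maucourant
\paper Entropy and drift in word hyperbolic groups
\paperinfo arXiv:1501.05082
\yr 2015
\endref

\ref\no 6
\by A.~Erschler
\paper On drift and entropy growth for random walks on groups
\jour Ann. Probab.
\vol 31 \yr 2003 \pages 1193--1204
\endref

\ref\no 7
\by A.~Karlsson, F.~Ledrappier
\paper Linear drift and Poisson boundary for random walks
\jour Pure Appl. Math. Q.
\vol 3 \yr 2007 \pages 1027--1036
\endref

\ref\no 8
\by I.~Gekhtman, G.~Tiozzo
\paper Entropy and drift for Gibbs measures on geometrically finite manifolds
\paperinfo arXiv:1904.01187
\yr 2019
\endref

\ref\no 9
\by Y.~Derriennic
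\paper Entropie, th\'eor\`emes limite et marches al\'eatoires
\inbook Probability Measures on Groups VIII, Lecture Notes in Math. {\bf 1210}
\publ Springer
\yr 1986 \pages 241--284
\endref

\endRefs
\enddocument
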